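\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\def\Z{{\mathbb Z}}

\newcommand{\cro}[1]{\mathrm{cr}(#1)}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\inv}{\mathrm{inv}}

\title{Crossing numbers of polynomial curve systems by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the Baader--J\"org--Parlier estimate for the crossing number of polynomial size curve systems, with better constants on both sides.
\end{abstract}

\maketitle

\section{Introduction}

A surface has room for only a few disjoint curves, so large systems of curves are forced to cross. Let $\Sigma_g$ be the closed oriented surface of genus $g \geq 2$. A curve system on $\Sigma_g$ is a finite set $\Gamma$ of pairwise non-isotopic simple closed curves. Its crossing number adds up the geometric intersection numbers of all pairs:
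$$\cro{\Gamma}=\sum_{\{\gamma,\delta\} \subset \Gamma} i(\gamma,\delta).$$
We write $\Cr(g,m)$ for the least crossing number of a system of $m$ curves, and $[x]$ for the integer part of $x$.

\begin{theorem}
\label{main}
Let $\alpha \geq 0$. For all sufficiently large $g$,
$$\frac{1}{40} \alpha^2 g^{1+2\alpha} (\log g)^2 \leq \Cr(g,[g^{1+\alpha}]) \leq \frac{21}{20} \alpha^2 g^{1+2\alpha} (\log g)^2.$$
\end{theorem}

Baader, J\"org and Parlier proved this with the constants $\frac{1}{257}$ and $\frac{9}{4}$~\cite{BJP}. They deduce the lower bound from the crossing inequality of Hubard and Parlier~\cite{HP}, which in turn rests on the circle packing theorem and on Buser's bound for the number of closed geodesics on a hyperbolic surface. Their upper bound uses curves on fibre surfaces of torus links; by optimising that construction, Baik lowered $\frac{9}{4}$ to about $1.58$~\cite{B}. The proof below needs none of these ingredients.

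For the lower bound, we take a random sample of the curves, as in the proof of the crossing lemma by Chazelle, Sharir and Welzl~\cite{AZ}. If $\cro{\Gamma}$ is small, then a typical sample has few crossings, and hence a short description. But there must be enough descriptions for all the samples. The logarithm in Theorem~\ref{main} thus comes from a binomial coefficient.

The description in question, by binary words and integer partitions, is the one used by Parlier to count multicurves on a fixed hyperbolic surface~\cite[Section~3]{P}. It is close to an encoding of Torkaman~\cite{T}, and is a version of the Gessel--Reutenauer and Burrows--Wheeler transforms~\cite{GR,BW}. We prove the properties that we need. Our contribution is to apply it to random subsystems, on a graph adapted to $\Gamma$ rather than to a metric.

For the upper bound, we draw polygons in the plane. The plan of using many disjoint pieces, each carrying exponentially many curves, is taken from Baader, J\"org and Kosanovi\'c~\cite{BJK}. Their necklaces could replace our polygons, and would even lower the constant further.

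We use three textbook facts about essential simple closed curves~\cite[Section~1.2]{FM}: they are not proper powers, they are isotopic if they are homotopic, and finitely many of them can be put in pairwise minimal position without triple points. Section~\ref{lower} proves the first inequality of Theorem~\ref{main}, and Section~\ref{upper} the second.

\section{Bounding the crossing number by counting subsystems}
\label{lower}

Let $\Gamma$ be a system of $m \geq 1$ essential curves on $\Sigma_g$, drawn with exactly $X=\cro{\Gamma}$ transverse double points, and set $B=4X+2m$. We will show that, for every integer $n$ with $1 \leq n \leq 2m$,
\begin{equation}
\label{key}
\log \frac{2m}{n} \leq \frac{2\pi \sqrt{gX}}{m}+\frac{24g}{n} \log(B+1).
\end{equation}

\smallskip
\noindent
\emph{Pushing the curves into a graph.}
With a vertex at every crossing and one more on every curve, the union of the curves is a graph with $2X+m$ edges. Add edges to obtain a cell decomposition of $\Sigma_g$, and choose a spanning tree of its $1$-skeleton. The dual edges that do not cross this tree form a graph whose complement is an open disc. Prune its leaves repeatedly, erase its bivalent vertices, and split its vertices of valence greater than three. The result is a trivalent graph $Y$ that cuts $\Sigma_g$ into a single polygon $P$, and that crosses the curves at most $2X+m$ times. By Euler's formula, $Y$ has $6g-3$ edges.

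Remove from $P$ a small open disc disjoint from the curves. What remains of $\Sigma_g$ is a thickening $F$ of $Y$. The graph $Y$ cuts the curves into at most $2X+m$ simple arcs in $P$. Push each arc onto a segment of $\partial P$, across the side that does not contain the hole, and then remove all backtracking. Since $\partial P$ runs twice along each edge, the curves are now homotoped, within $F$, to cyclically reduced paths in $Y$ that together use each edge at most $B$ times.

\smallskip
\noindent
\emph{Describing subsystems by words.}
Take each of these paths with both orientations. This gives a set $C$ of $2m$ distinct oriented cycles, none of which is a proper power. A \emph{strand} is a passage of one of these cycles through an oriented edge of $Y$. Two strands on the same oriented edge, followed backwards, eventually separate, since the periodic past of a strand determines both its cycle and its position in that cycle. At the vertex where the two strands merged, one arrived from the left and the other from the right. This orders the strands on each oriented edge from left to right, lexicographically by their pasts.

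At the end of its edge, each strand turns left or right. For a subset $S \subset C$ and an oriented edge $e$, let $w_e(S)$ be the word in the letters $L,R$ that lists the turns of the strands of $S$ on $e$, from left to right. There are fewer than $12g$ such words, each of length at most $B$. An \emph{inversion} is a pair of strands on the same oriented edge, of which the left one turns right and the right one turns left. This notion does not depend on $S$. We need two properties.

\begin{enumerate}
\item[(a)] \emph{The words $w_e(S)$ determine $S$.}
\item[(b)] \emph{There are at most $2X$ inversions in $C$, and each of them involves two different cycles.}
\end{enumerate}

For (a), consider an oriented edge $f$, entered from the left by $e$ and from the right by $e'$. The strands on $f$ are those coming from $e$, followed by those coming from $e'$, and each group keeps its previous order. The words $w_e(S)$ and $w_{e'}(S)$ say which strands of $S$ these are. Hence the words determine, for each position on each oriented edge, the next edge and the position on it. Iterating this rule traces out the cycles of $S$.

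For (b), we use the classical linking argument (compare~\cite{CL}). The universal cover of $F$ is a thickened planar tree. Lift the two strands of an inversion to the same edge of this tree, and extend them to lines. These lines share a finite segment, which ends with that edge, and the line that enters the segment from the left leaves it to the right. Their ends therefore alternate. The corresponding lifts of the original curves stay at bounded distance from the lines, so they must cross. As distinct lifts of a simple curve are disjoint, the strands belong to different curves of $\Gamma$. Assign to the inversion the image in $F$ of one crossing of the two lifts. This point determines the pair of lifts up to deck transformations, and thus the common segment of the two lines. A direction along the segment then determines the inversion. So each of the $X$ crossings is assigned at most twice.

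\smallskip
\noindent
\emph{Counting.}
Let $\inv(S)$ be the number of inversions among the strands of $S$. For $t>0$, we estimate the sum
$$Z=\sum_{S \subset C, \ \#S=n} \exp(-t \, \inv(S))$$
in two ways. A uniformly random $n$-element subset of $C$ contains two given cycles with probability at most $(n/2m)^2$. By (b), the average of $\inv(S)$ is at most $2X(n/2m)^2$. The convexity of the exponential function and the bound $\binom{2m}{n} \geq (2m/n)^n$ give
$$\log Z \geq n \log \frac{2m}{n}-\frac{t n^2 X}{2m^2}.$$

On the other hand, record for each letter $L$ of a word the number of letters $R$ before it. The non-zero entries of this non-decreasing list form a partition $\lambda$, whose size $|\lambda|$ is the number of inversions in the word. The word is determined by $\lambda$ and by its numbers of letters $L$ and $R$, for which there are at most $(B+1)^2$ possibilities. Euler's product formula for the sum over all partitions yields
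$$\log \sum_{\lambda} e^{-t|\lambda|}=-\sum_{j \geq 1} \log(1-e^{-tj})=\sum_{r \geq 1} \frac{1}{r(e^{tr}-1)} \leq \sum_{r \geq 1} \frac{1}{tr^2}=\frac{\pi^2}{6t}.$$
By (a), we can bound $Z$ by letting each of the words vary independently:
$$\log Z \leq 12g \left(2\log(B+1)+\frac{\pi^2}{6t}\right).$$
Comparing the two estimates and dividing by $n$, we find
$$\log \frac{2m}{n} \leq \frac{tnX}{2m^2}+\frac{2\pi^2 g}{tn}+\frac{24g}{n} \log(B+1).$$
Taking the infimum over $t>0$ proves~\eqref{key}.

\smallskip
The first inequality of Theorem~\ref{main} is trivial for $\alpha=0$, so fix $\alpha>0$ and let $g$ be large. Take a system of $[g^{1+\alpha}]$ curves and discard its contractible curve, if it has one, so that $m \sim g^{1+\alpha}$. We may assume $X \leq m^2$, since otherwise the inequality already holds. Choose $n=[g \log g]$. Then the last term of~\eqref{key} is bounded in terms of $\alpha$, while the left-hand side is $(\alpha-o(1)) \log g$. Therefore
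\begin{equation}
\label{asymptotic}
X \geq \left(\frac{1}{4\pi^2}-o(1)\right) \alpha^2 g^{1+2\alpha} (\log g)^2,
\end{equation}
and it remains to note that $4\pi^2<40$.

\section{Polygonal families of curves}
\label{upper}

View $\Sigma_g$ as the double of a planar disc $D$ with $g$ holes. The boundaries of the holes are linearly independent in $H_1(\Sigma_g;\Z/2\Z)$, since their union does not separate $\Sigma_g$. A simple closed curve in $D$ is homologous to the sum of the holes it surrounds. Hence curves in $D$ that surround different non-empty sets of holes are essential and non-isotopic in $\Sigma_g$. In particular, the boundaries of the holes show that $\Cr(g,g)=0$, which is the case $\alpha=0$.

For $k \geq 3$, draw the $k$ rays from the origin through the $k$-th roots of unity. Given a non-empty set $A$ of these roots, pick one point on each ray: beyond the root if that root belongs to $A$, and strictly between the origin and the root otherwise. Use different points for different sets $A$. Joining the points on consecutive rays by straight segments, we obtain a simple polygon that surrounds precisely the roots in $A$. Two of these $2^k-1$ polygons cross at most $k$ times, because each has a single segment in each of the $k$ sectors. Finally, make a hole at every root, small enough to miss all the polygons. We call this configuration a \emph{cluster}.

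Now fix $\alpha>0$, let $g$ be large, and set
$$m=[g^{1+\alpha}], \qquad k=\left[\log_2\left(g^{\alpha} (\log g)^2\right)\right] \sim \frac{\alpha \log g}{\log 2}, \qquad b=\left[\frac{g}{k}\right].$$
Arrange $bk$ of the holes of $D$ in $b$ disjoint clusters, and put the other holes elsewhere. The clusters carry $b(2^k-1)$ pairwise non-isotopic curves. This number has order $g^{1+\alpha} \log g$, so it exceeds $m$. Select $m$ of the curves, spread as evenly as possible over the clusters. Each of them shares its cluster with at most $m/b$ others, whence
$$\Cr(g,m) \leq \frac{m}{2} \cdot \frac{m}{b} \cdot k=\left(\frac{1}{2(\log 2)^2}+o(1)\right) \alpha^2 g^{1+2\alpha} (\log g)^2.$$
Since $\frac{1}{2(\log 2)^2}=1.040\ldots<\frac{21}{20}$, this completes the proof of Theorem~\ref{main}.

\smallskip
The constant in~\eqref{asymptotic} also appears in the work of Lalley~\cite{L}: a typical closed geodesic of large length $\ell$ on a closed hyperbolic surface of genus $g$ has about $\ell^2/(4\pi^2(g-1))$ self-intersections. This suggests a value for the limit whose existence is asked about in~\cite{BJP}.

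\begin{question}
Is $\displaystyle{\lim_{g \to \infty} \frac{\Cr(g,[g^{1+\alpha}])}{g^{1+2\alpha} (\log g)^2}=\frac{\alpha^2}{4\pi^2}}$ for all $\alpha>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AZ}
M.~Aigner, G.~M.~Ziegler: \emph{Proofs from THE BOOK}, Springer, Berlin, 1998.

\bibitem{BJK}
S.~Baader, J.~J\"org, D.~Kosanovi\'c: \emph{Sparse curve systems have intermediate growth type}, arXiv:2510.14429.

\bibitem{BJP}
S.~Baader, J.~J\"org, H.~Parlier: \emph{The crossing number of polynomial curve systems}, arXiv:2601.20588.

\bibitem{B}
H.~Baik: \emph{Optimizing the upper-bound constant for the crossing number of polynomial curve systems}, arXiv:2602.02144.

\bibitem{BW}
M.~Burrows, D.~J.~Wheeler: \emph{A block-sorting lossless data compression algorithm}, SRC Research Report 124, Digital Equipment Corporation, 1994.

\bibitem{CL}
M.~Cohen, M.~Lustig: \emph{Paths of geodesics and geometric intersection numbers.~I}, Combinatorial group theory and topology, Ann. of Math. Stud.~111 (1987), 479--500.

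\bibitem{FM}
B.~Farb, D.~Margalit: \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GR}
I.~M.~Gessel, C.~Reutenauer: \emph{Counting permutations with given cycle structure and descent set}, J.~Combin. Theory Ser.~A~64 (1993), no.~2, 189--215.

\bibitem{HP}
A.~Hubard, H.~Parlier: \emph{Crossing number inequalities for curves on surfaces}, arXiv:2504.00916.

\bibitem{L}
S.~P.~Lalley: \emph{Self-intersections of closed geodesics on a negatively curved surface: statistical regularities}, Convergence in ergodic theory and probability, de Gruyter, Berlin, 1996, 263--272.

\bibitem{P}
H.~Parlier: \emph{Counting curves with bounded intersection}, arXiv:2610.32723.

\bibitem{T}
T.~Torkaman: \emph{Entropy and self-intersection number of geodesic currents on compact hyperbolic surfaces}, arXiv:2604.05174.

\end{thebibliography}

\end{document}
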